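# The Exact Range of Source-Channel Separation for Fading Multiple-Access Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study lossless transmission of correlated sources over multiple-access relay channels (MARCs) with phase fading or Rayleigh fading known at the receivers. Separation is known to be optimal when the links to the relay are strong, and under phase uncertainty it has been conjectured to be optimal for all channel gains. We determine exactly the gains for which separation is optimal for all sources and all side information. We then show that, for both fading laws, separation can fail even when no node has side information, which disproves the conjecture. Under phase fading the loss persists at high signal-to-noise ratio (SNR): on an explicit family of channels, separation asymptotically needs at least $10/9$ times as many channel uses as joint coding.

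## I. Introduction

In a MARC, two transmitters reach a common destination with the help of a relay. For correlated sources, the figure of merit is the least number of channel uses per source sample that permits lossless recovery. A Slepian-Wolf (SW) code followed by a code for independent messages need not attain this minimum, even without a relay, because it cannot produce dependent channel inputs [3].

Uniform phases that are unknown to the transmitters remove the beamforming gain of dependent inputs. Murin, Dabora and Gündüz used this fact to prove that separation is optimal for fading MARCs with sufficiently strong source-relay links [1, Thms. 4 and 5]. Ebrahimzadeh Saffar, Haj Mirza Alian and Mitran conjectured that, under phase uncertainty, no condition on the gains is needed [2]. This paper makes three contributions.

1) We find a necessary and sufficient condition on the gains for separation to be optimal for all sources and side information (Theorem 1). For phase fading, the range in [1] is maximal. For Rayleigh fading, the true range is strictly larger. The main new part is the converse.

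2) For both fading laws, we construct sources *without side information* for which separation is strictly suboptimal (Theorem 2). The construction also works in the non-ergodic model of [2], with all gains positive, so the conjecture is false.

3) For phase fading, we show that separation can lose a constant fraction of the degrees of freedom (Theorem 3).

### Prior Work

Decode-and-forward (DF) achieves the capacity of fading relay networks with strong source-relay links [4]. Separation is optimal for the phase-fading multiple-access channel (MAC) [5]. The separation theorems for phase-incoherent and time-asynchronous MARCs [2], [6] impose gain conditions like those of [1]. Joint coding schemes for discrete MARCs appear in [1], [7].

Converses beyond the cut-set bound were developed in [8]–[10]. In particular, [10] shows, for discrete relay channels with conditionally independent outputs, that partial DF is optimal whenever the MAC cut is met. Lemma 2 below adapts the estimates of [8], [9] to unbounded fading channels. Proposition 3 is related to the corner-point converses for the Gaussian interference channel [11], [12].

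Improper signaling was used for interference alignment in [13]. Rini and Shamai obtained half a degree of freedom against *real* interference with a uniform phase by projecting it out [14]. Our scheme first confines proper interference to a real line. The cost of forwarding a relay's channel state was studied for oblivious relays in [15], whereas Theorem 3 allows arbitrary relays. Its proof uses conditionally independent copies, as in the entropy sumset calculus [16].

Section II gives the model. Section III determines the range of optimality, Section IV treats sources without side information, and Section V concludes. The longer proofs are in the appendices.

## II. Notations and Model

Logarithms are natural, and $\bar x$ is the complex conjugate of $x$. Channel sequences have length $n$ and are multiplied componentwise. We write $X_k$ for the $k$th entry of $X$ and $X^k$ for its first $k$ entries.

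### A. Problem Formulation

A *source* is an i.i.d. finite-alphabet quadruple $(S_1,S_2,W,W_3)$. Transmitter $i$ maps $m$ samples of $S_i$ to an input $X_i$. The relay knows $m$ samples of $W_3$ and forms $X_3$ strictly causally from its observations. The destination knows $m$ samples of $W$ and must recover both source sequences. A rate $\kappa$ is *achievable* if the error probability can be made to vanish as $m\to\infty$ with $n\le\kappa m$. Let $\kappa^*$ be the infimum of achievable rates.

Let $\mathcal C$ be the capacity region for independent messages $M_1,M_2$ without side information. Let $\kappa_{\rm sep}$ be the infimum of all $\kappa$ for which some $(R_1,R_2)\in\mathcal C$ satisfies

$$H(S_1|S_2,W)\le\kappa R_1,\quad H(S_2|S_1,W)\le\kappa R_2,\quad H(S_1,S_2|W)\le\kappa(R_1+R_2).$$

This is the informational separation of [1], with any relaying strategy allowed. Separation is *optimal* for a source if $\kappa_{\rm sep}=\kappa^*$.

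### B. Fading Gaussian MARCs

The destination and the relay receive

$$Y=\sum_{i=1}^3\sqrt{g_i}\,U_iX_i+Z,\qquad Y_3=\sum_{i=1}^2\sqrt{s_i}\,V_iX_i+Z_3 .$$

The noises are i.i.d. $\mathcal{CN}(0,1)$. The fading coefficients are i.i.d., either uniform on the unit circle (phase fading) or $\mathcal{CN}(0,1)$ (Rayleigh fading). The destination knows $U=(U_1,U_2,U_3)$, and the relay observes $V=(V_1,V_2)$ along with $Y_3$. In the notation of [1], $g_i=a_{i1}^2P_i$ and $s_i=a_{i3}^2P_i$. As in [2], the power constraint is $\frac1n\sum_k\mathbb E|X_{i,k}|^2\le1$. Our converses therefore also cover the per-symbol constraint of [1].

For independent fading coefficients, put

$$C(\gamma_1,\dots,\gamma_l)=\mathbb E\ln\Big(1+\sum_i\gamma_i|U_i|^2\Big).$$

For all gains, the cut-set bound [1, Thm. 2 and Sec. V-A] gives

$$\kappa^*\ge\kappa_{\rm cut}\triangleq\max\Big\{\frac{H(S_1|S_2,W)}{C(g_1,g_3)},\ \frac{H(S_2|S_1,W)}{C(g_2,g_3)},\ \frac{H(S_1,S_2|W)}{C(g_1,g_2,g_3)}\Big\}.\tag{1}$$

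**Lemma 1.** If $X_1,\dots,X_l$ satisfy the power constraint and are jointly independent of the fading and the noise, then
$$h\Big(\sum_i\sqrt{\gamma_i}\,U_iX_i+Z\,\Big|\,U\Big)\le h(Z)+nC(\gamma_1,\dots,\gamma_l).$$

*Proof:* Bound each coordinate by the Gaussian entropy with the same conditional second moment. Apply Jensen's inequality to the phases at time $k$, which removes the cross terms, and then to the average over $k$. ∎

We will split the destination's signal as follows. For an integer $K\ge1$, write $Z=Z_a+Z_b$ with independent Gaussian terms of variances $1-1/K$ and $1/K$. Set

$$Y_a=\sqrt{g_1}\,U_1X_1+Z_a,\qquad J_K=(U_3,\ \sqrt{g_3}\,U_3X_3+Z_b).$$

Given $(X_2,U_2)$, the pair $(Y,U)$ is a function of $(U_1,Y_a,J_K)$. Also, $J_K$ can be simulated by averaging $K$ observations with independent unit-variance noises. Hence, for $G$ any function of the messages and $V$,

$$I(X_3;J_K|G)\le K\,I(X_3;J_1|G).\tag{2}$$

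## III. The Range of Optimality of Separation

**Theorem 1.** Let $g_3>0$. For either fading law, the following are equivalent:

- (a) $C(g_i,g_3)\le C(s_i)$ for $i=1,2$;
- (b) $\kappa_{\rm sep}=\kappa^*$ for every source;
- (c) $\kappa^*=\kappa_{\rm cut}$ for every source.

*Proof:* See Subsections III-A and III-B.

*Remark 1.* For phase fading, (a) reads $g_i+g_3\le s_i$. These are the first two conditions of [1, Thm. 4], and they imply the third.

*Remark 2.* For Rayleigh fading, [1, Thm. 5] requires $1+g_i+g_3\le s_i/C(s_i)$, together with a third condition. Since $C(s)/s=\mathbb E[1/(1+s|V_1|^2)]$, Jensen's inequality shows that this is strictly stronger than (a). Indeed, (a) already holds if $1+g_i+g_3\le s_i/1.79$, because $\mathbb E\ln|V_1|^2>-\ln1.79$.

### A. Sufficiency Proof of Theorem 1

We use standard DF [4], [1, Sec. V-A], with independent Gaussian codewords $x_i(m_{i,b},m_{i,b-1})$ and $x_3(m_{1,b-1},m_{2,b-1})$ in block $b$, and backward decoding at the destination. It achieves all pairs with

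$$R_i<\min\{C(s_i),C(g_i,g_3)\},\qquad R_1+R_2<\min\{C(s_1,s_2),C(g_1,g_2,g_3)\}.$$

We claim that

$$C(g,g_3)\le C(s)\ \Longrightarrow\ C(\gamma,g,g_3)\le C(\gamma,s)\quad\text{for all }\gamma\ge0.\tag{3}$$

This is clear for phase fading. For Rayleigh fading, the identity $\ln(1+x)=\int_0^\infty(1-e^{-ux})e^{-u}\,du/u$ gives

$$C(\gamma,s)-C(\gamma,g,g_3)=\int_0^\infty\frac{\varphi(u)}{1+\gamma u}\,\frac{e^{-u}}u\,du,\qquad \varphi(u)=\frac1{(1+gu)(1+g_3u)}-\frac1{1+su}.$$

The function $\varphi$ has the sign of $s-g-g_3-gg_3u$. If $\varphi\ge0$ everywhere, (3) follows. Otherwise $\varphi\ge0$ before some $u_0\ge0$ and $\varphi\le0$ after it. The integral is then at least $[C(s)-C(g,g_3)]/(1+\gamma u_0)\ge0$, which proves (3).

Under (a) we have $g_2\le s_2$, so (3) yields $C(g_1,g_2,g_3)\le C(s_1,g_2)\le C(s_1,s_2)$. Thus the relay constraints are inactive, and $\mathcal C$ is the cut-set pentagon. Now
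$$C(g_1,g_2,g_3)\le C(g_1,g_3)+C(g_2,g_3),\qquad H(S_1|S_2,W)+H(S_2|S_1,W)\le H(S_1,S_2|W).$$
So the SW region meets $\kappa\,\mathcal C$ exactly when $\kappa\ge\kappa_{\rm cut}$. Concatenating the two codes as in [1] and using (1) gives $\kappa^*=\kappa_{\rm sep}=\kappa_{\rm cut}$. ∎

### B. Necessity Proof of Theorem 1

The following lemma is proved in Appendix A.

**Lemma 2.** For each $s\ge0$ there is a nondecreasing function $\psi_s$, with $\psi_s(\delta)\to0$ as $\delta\to0$, for which the following holds. Let $X$ satisfy the power constraint, and let $G$ be arbitrary. Let $A,A'$ be the outputs, for input $X$, of two independent copies of the memoryless channel $x\mapsto(V_1,\sqrt sV_1x+Z)$. Their fading and noise are independent of $(X,G)$, and $V_1$ may be replaced by $|V_1|$. If $J$ is a randomized function of $(A,G)$ and $I(J;A|X,G)\le n\delta$, then

$$I(X;J,A'|G)\le n[C(s)+\psi_s(\delta)].$$

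**Proposition 1.** Suppose $g_3>0$ and $C(s_1)<C(g_1,g_3)$. There is $c_0>0$ such that every code with independent $M_1,M_2$ and no relay side information satisfies
$$I(M_1;Y|M_2,U)\le n[C(g_1,g_3)-c_0].$$

*Proof:* Choose $s\ge s_1$ with $s>g_1$ and $C(s)<C(g_1,g_3)$. Choose $K\ge2$ with $g_1/(1-1/K)\le s$. Put $n\delta=I(X_3;J_1|M_1,M_2)$. Then $h(Y|M_1,M_2,U)=h(Z)+n\delta$, so Lemma 1 gives

$$I(M_1;Y|M_2,U)\le n[C(g_1,g_3)-\delta].\tag{4}$$

Let $A,A'$ be as in Lemma 2, with $X=X_1$ and $G=M_2$. Since $s\ge s_1$, the relay's observation, and hence $J_K$, can be simulated from $(A,M_2)$. By (2), $I(J_K;A|X_1,M_2)\le Kn\delta$. By the choice of $K$, the pair $(U_1,Y_a)$ is a degraded version of $A'$. Therefore

$$I(M_1;Y|M_2,U)\le I(X_1;J_K,A'|M_2)\le n[C(s)+\psi_s(K\delta)].\tag{5}$$

Fix $\delta_0>0$ with $C(s)+\psi_s(K\delta_0)<C(g_1,g_3)$. Use (4) if $\delta\ge\delta_0$, and (5) otherwise. ∎

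Suppose now that (a) fails, say for $i=1$. Let $S_1$ be a fair bit, and let $S_2$ and $W$ be constant. Proposition 1 and Fano's inequality give $\kappa_{\rm sep}>\ln2/C(g_1,g_3)=\kappa_{\rm cut}$.

If $W_3$ is constant, they also give $\kappa^*>\kappa_{\rm cut}$, so (c) fails. If $W_3=S_1$, transmitter 1 and the relay form a two-antenna transmitter of capacity $C(g_1,g_3)$. Then $\kappa^*=\kappa_{\rm cut}<\kappa_{\rm sep}$, so (b) fails. ∎

## IV. Suboptimality of Separation without Side Information

The last example relies on relay side information, which separation ignores. In this section $W$ and $W_3$ are constant. Define

$$\mu(s)=\mathbb E\,\frac{s|V_2|^2-1}{(1+s|V_2|^2)^2}.$$

For phase fading, $\mu(s)>0$ when $s>1$. For Rayleigh fading, integration by parts gives $\mu(s)=[(s+2)C(s)-2s]/s^2$, which is positive when $C(s)\ge2$.

**Theorem 2.** Consider either fading law, and let $2s_1\mu(s_2)>1$. There is a nonempty open interval of values of $g_3$ with the following property. For every sufficiently large $g_2$, there is a source without side information such that, for all sufficiently small $g_1\ge0$,
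$$\kappa^*<1<\kappa_{\rm sep}.$$

**Corollary.**

(i) For each of these channels, the conclusion holds for all laws of $(S_1,S_2)$ near the one constructed. These include laws of full support, which have no common part.

(ii) For phase fading, Theorem 2 remains true if the destination also knows $V$. It also remains true in the non-ergodic model of [2]. There the phases are fixed and unknown to the transmitters, the relay knows its incoming phases, the destination knows all phases, and the error probability is maximized over the phases.

**Theorem 3.** Consider phase fading with
$$g_1=0,\quad g_2=P^{3/2},\quad g_3=P^{1/2},\quad s_1=2P,\quad s_2=P.$$
Let $S_1$ consist of three independent fair bits, and let $S_2$ consist of two of them. Then
$$\liminf_{P\to\infty}\ \kappa_{\rm sep}/\kappa^*\ \ge\ 10/9 .$$

*Proof:* The theorems are proved in Subsections IV-B to IV-D, and the corollary in Appendix D.

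### A. Discussion

*Remark 3.* Dependent inputs cannot raise the average received power, but they can lower the dimension of the interference. For all phases,
$$e^{j\theta_1}\bar x+e^{j\theta_2}x=2e^{j(\theta_1+\theta_2)/2}\,{\rm Re}\big(e^{j(\theta_2-\theta_1)/2}x\big).$$
So if transmitter 1 sends a suitably scaled conjugate of $X_2$, the interference at the relay lies on a real line that the relay knows.

*Remark 4.* In Theorem 3, the pair $(\frac12\ln P,\ln P)$ satisfies the cut-set bound for independent messages. By (9) below, its distance from $\mathcal C$ is of order $\ln P$. This does not conflict with constant-gap results such as [17], where the destination knows every fading coefficient.

### B. A Joint Source-Channel Scheme

Let $\alpha=s_1|V_1|^2$ and $\beta=s_2|V_2|^2$. For $0\le t<1$, define

$$\rho(t)=\frac12\,\mathbb E\ln\frac{(1+\alpha+\beta)^2-4t\alpha\beta}{(1+t\alpha+\beta)^2-4t\alpha\beta}.$$

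Note that $\rho(0)=C(s_1,s_2)-C(s_2)$.

**Proposition 2.** Let $S_1=(S_0,S_2)$, with $S_0$ independent of $S_2$. The rate $\kappa$ is achievable for all sufficiently small $g_1\ge0$ if

$$H(S_0)<\kappa\min\{\rho(t),C(g_3)\},\quad H(S_2)<\kappa C(g_2),\quad H(S_0,S_2)<\kappa C(g_2,g_3).\tag{6}$$

*Proof:*

• *Codebook construction:* Send $B$ source blocks in $B+1$ channel blocks, with $B$ large. In block $b$, index the typical sequences of $S_0$ and $S_2$ by $M_{1,b}$ and $M_{2,b}$. For each block, draw independent Gaussian codebooks $x_0(m_1)$, $x_2(m_2)$, $x_3(m_1)$.

• *Encoding:* Transmitter 2 sends $x_2(M_{2,b})$. Transmitter 1 sends
$$\sqrt t\,\bar x_2(M_{2,b})+\sqrt{1-t}\,x_0(M_{1,b}).$$
The relay sends $x_3(\hat M_{1,b-1})$, using its estimate from the previous block. The codebook variance is slightly below one, and any block with energy above $n$ is replaced by zero. By continuity, we may compute rates with unit variance.

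• *Decoding at the relay:* The relay treats $x_2$ as noise. Over the ensemble, it sees a memoryless channel with input $X_0$. Given $V$, the output has variance $1+\alpha+\beta$, and its variance given also $X_0$ is $1+t\alpha+\beta$. In both cases the pseudo-variance has modulus $2\sqrt{t\alpha\beta}$. A complex Gaussian variable with variance $v$ and pseudo-variance $p$ has entropy $\ln\pi e+\frac12\ln(v^2-|p|^2)$. Hence $I(X_0;Y_3|V)=\rho(t)$ per symbol, and the relay decodes $M_{1,b}$.

• *Decoding at the destination:* The destination treats $x_0$ as noise and decodes $(M_{1,b-1},M_{2,b})$ from block $b$. It sees a memoryless MAC with independent inputs $X_3,X_2$. For $g_1=0$, the three MAC bounds are $C(g_3)$, $C(g_2)$ and $C(g_2,g_3)$. By lower semicontinuity of mutual information, the strict inequalities persist for small $g_1$. ∎

### C. Proof of Theorem 2

The required converse is proved in Appendix B.

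**Proposition 3.** Fix $s_1,s_2,g_3$ with $C(g_3)>\rho(0)$. There is $\epsilon>0$ such that, for $g_1\le\epsilon$ and all sufficiently large $g_2$, no pair in $\mathcal C$ satisfies both

$$R_1\ge C(g_3)-\epsilon,\qquad R_1+R_2\ge C(g_2,g_3)-\epsilon.\tag{7}$$

In the definition of $\rho(t)$, the numerator is at least $(1-t)(1+\alpha+\beta)^2$. The denominator equals $(1+\beta)^2+2t\alpha(1-\beta)+t^2\alpha^2$. Using $\ln(1+x)\le x$ and $\mathbb E\alpha^2\le2s_1^2$, we obtain

$$\rho(t)-\rho(0)\ge\tfrac12\ln(1-t)+ts_1\mu(s_2)-t^2s_1^2 .$$

Since $2s_1\mu(s_2)>1$, this is positive for some small $t$. Take any $g_3$ with $\rho(0)<C(g_3)<\rho(t)$, and take $\epsilon$ and $g_2$ as in Proposition 3.

Choose independent $S_0,S_2$ whose entropies lie below $C(g_3)$ and $C(g_2,g_3)-C(g_3)$, respectively, each by a positive amount less than $\epsilon/2$. Put $S_1=(S_0,S_2)$. Since $C(g_2,g_3)-C(g_3)\le C(g_2)$, condition (6) holds for some $\kappa<1$.

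Separation, however, requires $\kappa R_1\ge H(S_0)$ and $\kappa(R_1+R_2)\ge H(S_0,S_2)$. For all $\kappa$ up to some value above one, these imply (7). Hence $\kappa_{\rm sep}>1$. ∎

### D. Proof of Theorem 3

We use two lemmas. The first is also needed for Proposition 3, and the second is proved in Appendix C.

**Lemma 3.** Consider codes achieving $(R_1,R_2)\in\mathcal C$, where the destination may also know a function $\Phi$ of $V$. Put $n\delta=I(X_3;J_1|M_1,M_2,\Phi)$. Let $\tilde X=X_2+N$, where $N$ is independent i.i.d. $\mathcal{CN}(0,\sigma^2)$ noise. Then

$$n(R_1+R_2+\delta)\le\min\big\{nC(g_1,g_2,g_3),\ I(X_2;\tilde X)+nC(g_1,\sigma^2g_2,g_3)\big\}+o(n).\tag{8}$$

*Proof:* By Fano's inequality, the left side is at most $h(Y|U,\Phi)-h(Z)+o(n)$. Lemma 1 gives the first bound. For the second, note that
$$h(Y|U,\Phi)\le I(X_2;\tilde X)+h(Y-\sqrt{g_2}\,U_2\tilde X\,|\,U),$$
and apply Lemma 1 to the inputs $X_1,-N/\sigma,X_3$. ∎

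For the channel of Theorem 3, let $e^{j\Theta}=V_1\bar V_2$ and

$$A=\big(\Theta,\ \bar V_2Y_3\big)=\big(\Theta,\ \sqrt{2P}\,e^{j\Theta}X_1+\sqrt P\,X_2+Z'\big).$$

**Lemma 4.** For every $c>3$ there is a constant $c'$ such that, for all $P\ge16$, all codes, and all $J$ with $(M_1,M_2)-A-J$ Markov,

$$I(M_1;J|M_2)\le c\,\big[I(A;J|M_1,M_2)+I(X_1;A)\big]+c'n\ln\ln P .$$

Take $J=J_1$. The Markov condition holds because $V_2$ is independent of $(A,M_1,M_2)$. With $\Phi$ constant in Lemma 3, data processing gives $I(A;J|M_1,M_2)\le n\delta$. Since $g_1=0$, Fano's inequality gives $nR_1\le I(M_1;J|M_2)+o(n)$.

Let $\sigma^2=1/P$. Independence of the messages and Lemma 1 give
$$I(X_2;\tilde X)=I(X_2;A|X_1)\le n\ln(1+3P)-I(X_1;A).$$
So (8) yields
$$n\delta+I(X_1;A)\le n\big[\ln\big((1+3P)(1+2\sqrt P)\big)-R_1-R_2\big]+o(n).$$
By Lemma 4, every pair in $\mathcal C$ therefore satisfies

$$R_1+c\,(R_1+R_2)\le\tfrac{3c}2\ln P+O(\ln\ln P).\tag{9}$$

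Separation requires $\kappa R_1\ge\ln2$ and $\kappa(R_1+R_2)\ge3\ln2$. Thus
$$\kappa_{\rm sep}\ge(1-o(1))\,\frac{1+3c}{3c}\cdot\frac{2\ln2}{\ln P}.$$

On the other hand,
$$\rho(\tfrac12)=\tfrac12\ln\frac{(1+P)(1+5P)}{1+4P}>\tfrac12\ln P .$$
So (6) holds with $\kappa=2\ln2/\ln P$, which bounds $\kappa^*$ from above. Letting $c\downarrow3$ completes the proof. ∎

## V. Conclusions

When the relay can reach the destination, separation is optimal for all sources and side information exactly when $C(g_i,g_3)\le C(s_i)$ for both transmitters. Removing the side information does not restore optimality for all gains, and under phase fading the loss can be a constant factor at high SNR.

We have not determined the set of gains for which separation is optimal for all sources *without* side information. We also do not claim that the factor $10/9$ is sharp.

## Appendix A: Proof of Lemma 2

We have $I(X;J,A|G)=I(X;A|G)\le nC(s)$. It therefore suffices to bound
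$$\Delta=I(X;A'|J,G)-I(X;A|J,G)$$
by $n\psi_s(\delta)$. Put $T_k=(J,G,A^{k-1},A'_{k+1},\dots,A'_n)$. Replacing $A'_k$ by $A_k$ one index at a time gives

$$\Delta=\sum_k\big[I(X;A'_k|T_k)-I(X;A_k|T_k)\big]\le\sum_k\big[I(X_k;A'_k|T_k)-I(X_k;A_k|T_k)\big].$$

All terms are finite, and the inequality holds because $A'_k$ depends on $(X,T_k)$ only through $X_k$. Moreover,
$$\sum_kI(T_k;A_k|X_k)\le\sum_kI(J;A_k|X,G,A^{k-1})\le n\delta .$$

Let $Q$ be an independent uniform index, and put $T=(Q,T_Q)$. From now on, $X,A,A'$ denote the $Q$th entries. The divergence between the laws of $(T,X,A)$ and $(T,X,A')$ is $I(T;A|X)\le\delta$. By Pinsker's inequality, we can couple them with the same $(T,X)$ so that $F=\mathbf 1\{A\ne A'\}$ has mean $\tau\le\sqrt{\delta/2}$. If $\tau=0$, then $\Delta\le0$. Otherwise,

$$\begin{aligned}I(X;A'|T)&\le H(F)+(1-\tau)I(X;A|T,F=0)+\tau I(X;A'|T,F=1)\\&\le2H(F)+I(X;A|T)+\tau I(X;A'|T,F=1).\end{aligned}$$

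Write $A'=(V',Y')$, and let $\Lambda_x$ be its law given $X=x$. Let $\Pi$ be the product of the law of $V'$ and $\mathcal{CN}(0,v)$, where $v=(1+s)/\tau$. Then $d\Lambda_x/d\Pi\le v\,e^{|Y'|^2/v}$ and $\mathbb E|Y'|^2\le1+s$. Bounding mutual information by divergence from $\Pi$, we get

$$\tau I(X;A'|T,F=1)\le I(F;A'|X,T)+\mathbb E\Big[F\ln\frac{d\Lambda_X}{d\Pi}(A')\Big]\le H(F)+\tau\ln v+\tau .$$

With $h_2$ the binary entropy, we may thus take

$$\psi_s(\delta)=\sup_{0\le\tau\le\min\{1,\sqrt{\delta/2}\}}\Big[3h_2(\tau)+\tau\ln\frac{e(1+s)}\tau\Big].\qquad∎$$

## Appendix B: Proof of Proposition 3

We need a Gaussian form of Mrs. Gerber's lemma [18].

**Lemma 5.** Let $A'=(V',\sqrt sV'X+Z')$ and $\tilde X=X+N$, where $N$ is i.i.d. $\mathcal{CN}(0,\epsilon)$. Suppose that $V'$, $Z'$, $N$ and $(X,T)$ are independent. If $h(\tilde X|T)\ge n(\ln\pi e-\eta)$, then
$$I(X;A'|T)\ge n[C(se^{-\eta})-s\epsilon].$$

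*Proof:* The sequence $\tilde Y=\sqrt sV'\tilde X+Z'$ is obtained from $A'$ by adding noise. Hence
$$I(X;A'|T)\ge h(\tilde Y|V',T)-n\ln\pi e-nC(s\epsilon).$$
Put $h_k=h(\tilde X_k|\tilde X^{k-1},T)$. By the conditional entropy power inequality,
$$h(\tilde Y|V',T)\ge\sum_kh(\tilde Y_k|\tilde X^{k-1},V'_k,T)\ge\sum_k\big[\ln\pi e+C(se^{h_k}/\pi e)\big].$$
The summand is convex and increasing in $h_k$, and $\sum_kh_k=h(\tilde X|T)$. Jensen's inequality and $C(s\epsilon)\le s\epsilon$ finish the proof. ∎

Fix $\epsilon\in(0,1)$. By dominated convergence, for all large $g_2$,
$$C(g_2,g_3)-C(\epsilon g_2,g_3)\ge\ln(1/\epsilon)-\epsilon .$$
Suppose that $g_1\le\epsilon$ and that some pair in $\mathcal C$ satisfies (7). Reveal $\Phi=(V_1,\arg V_2)$ to the destination, and apply Lemma 3 with $\sigma^2=\epsilon$. Dropping the argument $g_1$ changes $C$ by at most $\epsilon$. So for large $n$, the two bounds in (8) give

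$$\delta\le3\epsilon,\qquad h(\tilde X)=I(X_2;\tilde X)+n\ln(\pi e\epsilon)\ge n(\ln\pi e-4\epsilon).\tag{B.1}$$

Put $J=J_2$, $G=(M_1,\Phi)$ and $n\iota=I(X_2;J|G)$. Given $G$, the relay's observation is equivalent to
$$A=(|V_2|,\ \sqrt{s_2}\,|V_2|X_2+\tilde Z),$$
where $\tilde Z$ is the rotated noise. By (2), $I(J;A|X_2,G)\le6n\epsilon$. By (B.1) and data processing, $h(\tilde X|J,G)\ge n(\ln\pi e-4\epsilon-\iota)$.

Now bound $I(X_2;J,A'|G)=n\iota+I(X_2;A'|J,G)$ from above by Lemma 2 and from below by Lemma 5. This gives

$$\iota+C(s_2e^{-4\epsilon-\iota})-s_2\epsilon\le C(s_2)+\psi_{s_2}(6\epsilon).$$

At $\iota=0$, the left side is at least $C(s_2)-(4+s_2)\epsilon$. Its derivative in $\iota$ is
$$\mathbb E\big[1/(1+s_2e^{-4\epsilon-\iota}|V_2|^2)\big]\ge1/(1+s_2).$$
Therefore

$$\iota\le(1+s_2)\big[(4+s_2)\epsilon+\psi_{s_2}(6\epsilon)\big].\tag{B.2}$$

Lemma 5 with constant $T$ gives $I(X_2;Y_3|X_1,V)\ge n[C(s_2)-(4+s_2)\epsilon]$. Together with Lemma 1, this yields
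$$I(M_1;J|\Phi)\le I(X_1;Y_3|V)\le n[\rho(0)+(4+s_2)\epsilon].$$

Finally, Fano's inequality gives

$$\begin{aligned}nR_1-o(n)&\le I(M_1;J|M_2,\Phi)+I(M_1;U_1,Y_a|J,M_2,\Phi)\\&\le I(M_1;J|\Phi)+I(M_2;J|M_1,\Phi)+nC(2g_1)\\&\le n\big[\rho(0)+(6+s_2)\epsilon+\iota\big].\end{aligned}$$

By (B.2), the last bracket is bounded by a quantity that does not depend on $g_2$ and tends to $\rho(0)$ as $\epsilon\to0$. For small $\epsilon$, this contradicts $R_1\ge C(g_3)-\epsilon$. ∎

## Appendix C: Proof of Lemma 4

Write $M=(M_1,M_2)$, and assume $I(A;J|M)<\infty$. Implied constants depend only on $c$. Call a random sequence *small* if its mean energy is $O(n)$.

By the maximum-entropy bound, a small sequence has differential entropy at most $O(n)$. Likewise, if a sequence of Gaussian integers differs from a function of $F$ by a small sequence, its entropy given $F$ is $O(n)$.

### A. Quantization

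Round $\sqrt{2P}X_1$ and $\sqrt PX_2$ to Gaussian integers $\xi$ and $\zeta$. Then $\bar V_2Y_3-e^{j\Theta}\xi-\zeta$ is small, so $I(M;J|\xi,\zeta)\le I(M;A|\xi,\zeta)=O(n)$. It follows that

$$I(A;J|\xi,\zeta)=I(A;J|M)+O(n),\tag{C.1}$$

$$I(M_1;J|M_2)=I(M;J)-I(M_2;J)\le I(\xi;J|\zeta)+O(n)\le I(\xi;J,\zeta)+O(n).\tag{C.2}$$

### B. A conditionally independent copy

Draw $(\xi',\zeta')$ from the law of $(\xi,\zeta)$ given $A$, independently of everything else. The joint law of $(A,J)$ and the two pairs is symmetric in the pairs. With $a=\xi-\xi'$, the sequence $\zeta'-\zeta-e^{j\Theta}a$ is small.

Let $\ell_k$ be the least power of two that is at least $1+|a_k|$, and put $L=\sum_k\mathbb E\ln\ell_k^2$. Write $[\zeta]$ for $\zeta/\ell$ with real and imaginary parts rounded down. The nonnegative integers $\log_2\ell_k$ have average mean $O(\ln P)$. Hence

$$H(\ell)=O(n\ln\ln P),\qquad H(\zeta\,|\,[\zeta],\ell)\le L,\qquad H([\zeta]\,|\,[\zeta'])=O(n).\tag{C.3}$$

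Put $T=(J,\xi,\xi')$ and $\Gamma=I(\Theta;\zeta,T)=I(\Theta;\zeta',T)$. Since $\Theta$ is independent of $(\xi,\zeta)$,

$$\begin{aligned}\Gamma&\le I(A;J|\xi,\zeta)+I(A;\xi'|J,\xi,\zeta)\\&=I(A;J|\xi,\zeta)+I(A;\xi')-I(\xi';J,\xi,\zeta)\\&\le I(A;J|M)+I(X_1;A)-I(\xi';J,\zeta)+O(n),\end{aligned}\tag{C.4}$$

where the last step uses (C.1).

### C. Resampling the phase

We show that

$$H(\zeta\,|\,[\zeta],T)\ge L-c\,\Gamma-O(n).\tag{C.5}$$

Draw $(\Theta^\circ,\zeta^\circ)$ from the law of $(\Theta,\zeta)$ given $(\zeta',T)$, independently of everything else. Put $w=e^{j\Theta}-e^{j\Theta^\circ}$. Then $\zeta^\circ-\zeta-wa$ is small.

Both phase sequences are uniform, and $I(\Theta^\circ;\Theta,\zeta,T)\le I(\Theta^\circ;\zeta',T)=\Gamma$. So
$$h(\Theta,\Theta^\circ|\zeta,T)\ge2n\ln2\pi-2\Gamma,\qquad I(\Theta;\Theta^\circ)\le\Gamma .$$

Let $\lambda=1/(c-2)<1$, so that $|\sin|^{-\lambda}$ is integrable. The Donsker-Varadhan inequality, with the product of the marginals as reference, gives
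$$\sum_k\mathbb E\ln\frac1{|\sin(\Theta_k-\Theta_k^\circ)|}\le\frac\Gamma\lambda+O(n).$$

The map $(\theta,\theta^\circ)\mapsto e^{j\theta}-e^{j\theta^\circ}$ has Jacobian $|\sin(\theta-\theta^\circ)|$. It is injective once the sign of this sine is fixed, and conditioning on the $n$ signs costs at most $n\ln2$. Changing variables, we get
$$h(w|\zeta,T)\ge-(2+1/\lambda)\Gamma-O(n)=-c\,\Gamma-O(n).$$

If $a_k\ne0$, then $\ell_k\le4|a_k|$, and we estimate $\ell_kw_k$ by $\ell_k(\zeta_k^\circ-\zeta_k)/a_k$. If $a_k=0$, then $|\ell_kw_k|\le2$, and we estimate it by zero. The error is small, so
$$h(w|\zeta^\circ,\zeta,T)=h(\ell w|\zeta^\circ,\zeta,T)-L\le O(n)-L .$$
Consequently,
$$H(\zeta^\circ|\zeta,T)\ge I(w;\zeta^\circ|\zeta,T)\ge L-c\,\Gamma-O(n).$$

Also $H([\zeta^\circ]\,|\,\zeta,T)=O(n)$, because $(\zeta^\circ-\zeta)/\ell$ is small. Since $(\zeta^\circ,T)$ has the law of $(\zeta,T)$,
$$H(\zeta\,|\,[\zeta],T)=H(\zeta^\circ|[\zeta^\circ],T)\ge H(\zeta^\circ|\zeta,T)-O(n),$$
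and (C.5) follows.

### D. Comparing the two copies

By (C.3) and symmetry,

$$\begin{aligned}H(\zeta|J,\xi')&\le H([\zeta']\,|\,J,\xi',\ell)+L+O(n\ln\ln P)\\&=H([\zeta]\,|\,J,\xi,\ell)+L+O(n\ln\ln P).\end{aligned}$$

Since $\ell$ is a function of $T$, (C.5) gives
$$H(\zeta|J,\xi)\ge H([\zeta]\,|\,J,\xi,\ell)+L-c\,\Gamma-O(n).$$

Subtracting, and using $I(\xi;J)=I(\xi';J)$, we obtain
$$I(\xi;J,\zeta)\le I(\xi';J,\zeta)+c\,\Gamma+O(n\ln\ln P).$$
Now substitute (C.4), use $c\ge1$, and apply (C.2). ∎

## Appendix D: Proof of the Corollary

(i) We use a fixed short code, in the spirit of [19], [20]. Fix $\kappa<1$ satisfying (6) and a small $\eta>0$. Take a code from Proposition 2 with $m\ge1/\eta$, $n\le\kappa m$ and error probability at most $\eta$. All its codewords meet the energy constraint. Under any source law within total variation $\eta/m$, its error probability is at most $2\eta$.

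Apply this code to many consecutive source blocks. By Fano's inequality, the entropy of a block given its estimate is $O(\eta m)$. Each transmitter then sends an SW bin index at that rate, by time division, with transmitter 1 using the relay. This corrects all errors at a cost of $O(\eta)$ channel uses per sample. Hence $\kappa^*<1$ on a neighborhood of the source. The inequality $\kappa_{\rm sep}>1$ persists because entropy is continuous and $\mathcal C$ is compact.

(ii) Under phase fading, the variable $\Phi$ in Appendix B determines $V$. This proves the first statement.

For the non-ergodic converse, draw the five phases independently and uniformly, and hold them fixed. Lemma 1 needs independence of the phases only at each single time. Lemmas 2 and 5 are applied only to the fading $|V_2|=1$. So Appendix B applies unchanged.

For the direct part, fix the phases in Proposition 2. Inputs and outputs are then jointly Gaussian. The relevant mutual informations are continuous in $g_1$ and the phases, and for $g_1=0$ they do not depend on the phases. For small $g_1$, threshold decoding and the Chernoff bound therefore give an ensemble error probability that decays exponentially, uniformly in the phases.

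By the union bound, one code works for all phase vectors on a grid of spacing $1/n$. Each receiver rounds its phases to this grid. Since the codewords have energy $O(n)$, the divergence between the output laws at the true and rounded phases is $O(1/n)$. By Pinsker's inequality, the error probability vanishes uniformly. ∎
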